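\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\G}{\mathbb{G}}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\uHom}{\underline{\Hom}}

\begin{document}

\title[Restriction to invariant divisors]{A short proof of the restriction
theorem for motivic semiorthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and Polishchuk proved that a motivic semiorthogonal decomposition of
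$\DD([X/G])$ induces one for a smooth invariant divisor in general position.
We give an elementary proof. The geometric step is the chain rule, applied to
an invariant equation of the divisor. The categorical step is the tensor-Hom
adjunction, reduced modulo this equation. We also recover their decomposition
for $S_n$-invariant projective hypersurfaces, and allow these to be singular.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivic semiorthogonal decompositions of $\DD([X/G])$}

Let a finite group $G$ act on a smooth quasiprojective complex variety $X$,
with quotient map $\pi\colon X\to\ov{X}=X/G$. For $\la\in G$, write $X_\la$
for the fixed subscheme of $\la$ and $C(\la)$ for its centralizer, and put
\[
\ov{X}_\la=X_\la/C(\la),\qquad \ov{Z}_\la=\ov{X}_\la\times_{\ov{X}}X .
\]
Thus $\ov{X}_1=\ov{X}$, and all these schemes are finite over $\ov{X}$. Let
$q_\la$ and $p_\la$ be the projections from $[\ov{Z}_\la/G]$ to $\ov{X}_\la$
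and to $[X/G]$.

For effective actions with all $\ov{X}_\la$ smooth, Polishchuk and Van den
Bergh \cite{PV} conjectured that $\DD([X/G])$ has a semiorthogonal
decomposition with one component $\DD(\ov{X}_\la)$ for each conjugacy class.
They proved this for several families of reflection groups. A recent preprint
of Pan \cite{Pan} gives counterexamples on curves. We are concerned with the
following form of the property, which is linear over $\ov{X}$.

\begin{definition}[{\cite[Definition 1.1.1]{LP}}]\label{msod-def}
The pair $(X,G)$ \emph{satisfies (MSOD)} if every $\ov{X}_\la$ is smooth, and
there are an ordered list $\la_1,\ldots,\la_r$ of representatives of the
conjugacy classes and kernels $K_{\la_i}\in\DD([\ov{Z}_{\la_i}/G])$ for which
the functors
\[
\DD(\ov{X}_{\la_i})\to\DD([X/G]),\qquad
F\mapsto Rp_{\la_i*}(K_{\la_i}\ot^L Lq_{\la_i}^*F),
\]
are fully faithful and give a semiorthogonal decomposition
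\[
\DD([X/G])=\lan\DD(\ov{X}_{\la_1}),\ldots,\DD(\ov{X}_{\la_r})\ran .
\]
\end{definition}

\subsection{Restriction to invariant divisors and to $S_n$-invariant
hypersurfaces}

Let $X^{fr}\sub X$ be the set of points with trivial stabilizer. Our purpose
is to give a short proof of the main theorem of Lim and Polishchuk.

\begin{theorem}\label{main-thm}
Let $H\sub X$ be a smooth $G$-invariant divisor such that $H\cap X^{fr}$ is
dense in $H$. If $(X,G)$ satisfies (MSOD), then so does $(H,G)$, with the same
ordering and with the derived restrictions of the same kernels.
\end{theorem}

This contains \cite[Theorem 1.2.1]{LP}. The hypothesis $(\ast)$ of that
theorem consists of the density assumption above and further conditions on
each component of each $X_\la$, which we will not need.

The proof in \cite{LP} has two parts. The first extends Kuznetsov's base
change theorem \cite{Ku11} to Deligne--Mumford stacks. It requires generators
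for the perfect complexes on a fiber product, and the compatibility of
pull-back with adjoints constructed by Grothendieck duality. The second shows
that the quotients $H_\la/C(\la)$ are smooth, by formal linearization, the
Chevalley--Shephard--Todd theorem and Luna's slice theorem. It then identifies
them with fiber products by comparing degrees on each fixed component.

We replace these arguments by two observations.
\begin{itemize}
\item The divisor $H$ has local equations $t$ that come from $\ov{X}$. Since
$dt$ is invariant, it remains nonzero on $X_\la$, and hence on $\ov{X}_\la$.
\item Since everything is finite over $\ov{X}$, each Fourier--Mukai functor is
a tensor product with a complex of bimodules. On modules killed by $t$, the
functors for $H$ and for $X$ agree, and so do their right adjoints and units.
\end{itemize}

The second observation yields Proposition \ref{restriction-prop}, which is an
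equivariant case of Kuznetsov's faithful base change. The idea of comparing
kernel functors and their adjoints through push-forward is due to him
\cite[\S2]{Ku06}. Testing a decomposition with a conservative functor is the
principle of Bergh and Schn\"urer \cite{BS}, who apply it to faithfully flat
pull-back, and modules over crossed products are used in \cite{PV}. What we
add is the first observation, together with a direct verification of the
second on complexes. No base change or descent theorem for decompositions is
invoked.

Proposition \ref{restriction-prop} does not require the divisor to be smooth,
so it also gives a stronger form of the application
\cite[Theorem 1.2.2]{LP}. Let $S_n$ permute the coordinates of
$V=\mathbb{A}^n$, and index its conjugacy classes by partitions of $n$. An
invariant homogeneous polynomial $f$ of positive degree defines a hypersurface
$X_f\sub\mathbb{P}(V)$ and a function $\ov{f}_\la$ on each $\ov{V}_\la$. Put
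$X_{\ov{f}_\la}=[(\{\ov{f}_\la=0\}\setminus\{0\})/\G_m]$.

\begin{theorem}\label{Sn-thm}
Suppose that $f(1,\ldots,1)\neq0$, as is the case whenever $X_f$ is smooth.
Then every total order $\la_1<\ldots<\la_r$ refining the dominance order gives
a semiorthogonal decomposition
\[
\DD([X_f/S_n])=\lan\DD(X_{\ov{f}_{\la_1}}),\ldots,\DD(X_{\ov{f}_{\la_r}})\ran .
\]
\end{theorem}

\subsection{Outline of paper}

Section \ref{sod-sec} contains the categorical step. Section
\ref{divisor-sec} contains the geometric step and completes the proof of
Theorem \ref{main-thm}. Section \ref{Sn-sec} is needed only for Theorem
\ref{Sn-thm}.

\subsection{Conventions}

Schemes are quasiprojective over $\mathbb{C}$, and points are closed. A
variety may be disconnected or empty. Preimages, intersections and zero loci
are scheme-theoretic. The symbol $\DD$ stands for the bounded derived category
of coherent sheaves, viewed as a full subcategory of the derived category of
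quasicoherent sheaves. The operations $\ot$ and $\uHom$ (sheaf Hom) are applied
to complexes termwise, followed by totalization.

Injective resolutions are bounded below and quasicoherent. An equivariant
quasicoherent sheaf is injective if and only if its underlying sheaf is, and
injectivity is preserved by restriction to open subsets \cite[II.7]{Ha}.
We use two textbook facts about the finite map $\pi$. It is \'etale on $X^{fr}$
\cite[\S7]{Mu}, and it is flat when $X$ and $\ov{X}$ are smooth
\cite[Theorem 23.1]{Ma}.

\section{Semiorthogonal decompositions and restriction to a divisor}
\label{sod-sec}

\subsection{Semiorthogonal decompositions}

For strictly full triangulated subcategories $\TT_i\sub\TT$, the notation
$\TT=\lan\TT_1,\ldots,\TT_r\ran$ means that $\Hom(\TT_j,\TT_i)=0$ for $j>i$
and that every object of $\TT$ is an iterated extension of objects of the
$\TT_i$. The following reformulation is standard.

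\begin{lemma}\label{criterion-lem}
Let $\Phi_i\colon\TT_i\to\TT$, $1\le i\le r$, be exact functors with right
adjoints $\Phi_i^!$. They are fully faithful, with images forming a
semiorthogonal decomposition, if and only if
\begin{itemize}
\item[(a)] the units $F\to\Phi_i^!\Phi_iF$ are isomorphisms;
\item[(b)] $\Phi_j^!\Phi_i=0$ for $j>i$;
\item[(c)] if $\Phi_i^!N=0$ for all $i$, then $N=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By adjunction, (a) is full faithfulness and (b) is semiorthogonality. If the
images generate $\TT$, an object $N$ as in (c) has $\Hom(N,N)=0$, so it is
zero. Conversely, assume (a)--(c). Starting from any object $N_r$, let
$N_{i-1}$ be a cone of the counit $\Phi_i\Phi_i^!N_i\to N_i$. Then
$\Phi_i^!N_{i-1}=0$ by (a), and $\Phi_j^!N_{i-1}=0$ for $j>i$ by (b) and
descending induction. So $N_0=0$ by (c), and $N_r$ is an iterated extension of
the objects $\Phi_i\Phi_i^!N_i$.
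\end{proof}

\subsection{Fourier--Mukai functors as tensor products}\label{FM-sec}

For the rest of this section, $X$ and $\ov{X}$ are smooth. Let $Y$ be a smooth
variety finite over $\ov{X}$, and put $Z=Y\times_{\ov{X}}X$. Consider two
sheaves of algebras on $\ov{X}$: the crossed product $A=\pi_*\OO_X\rtimes G$
and the push-forward $B$ of $\OO_Y$. Quasicoherent sheaves on $[X/G]$, $Y$ and
$[Z/G]$ are the same as quasicoherent modules over $A$, $B$ and
$B\ot_{\OO_{\ov{X}}}A$, respectively.

Represent a kernel $K\in\DD([Z/G])$ by a bounded above complex of equivariant
vector bundles on $Z$. Its terms are flat over $B$, because $\pi$ is flat. The
associated Fourier--Mukai functor is therefore
\[
\Phi\colon\DD(Y)\to\DD([X/G]),\qquad \Phi(F)=F\ot_BK .
\]
Its values have bounded cohomology because $Y$ is smooth.

Let $N\to J$ be an injective resolution over $A$. Each functor
$\uHom_A(K^m,-)$ is right adjoint to the exact functor $-\ot_BK^m$, so it
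preserves injectives. Hence $\uHom_A(K,J)$ is a bounded below complex of
injective $B$-modules. Morphisms into such complexes are the same in the
homotopy category and in the derived category. So the tensor-Hom adjunction
for complexes gives, in the derived categories,
\begin{equation}\label{adjunction-eq}
\Hom_A(\Phi F,N)\simeq\Hom_B(F,\Phi^!N),\qquad \Phi^!N:=\uHom_A(K,J).
\end{equation}
If $\epsilon\colon F\ot_BK\to J$ is an injective resolution, the unit is the
chain map
\begin{equation}\label{unit-eq}
F\to\uHom_A(K,J),\qquad s\mapsto\bigl(k\mapsto\epsilon(s\ot k)\bigr).
\end{equation}
Formulas \eqref{adjunction-eq} and \eqref{unit-eq} use only that $K$ is
bounded above, with coherent terms that are flat over $B$.

Finally, $\Phi^!$ takes $\DD([X/G])$ to $\DD(Y)$. Indeed, as a complex on
$\ov{X}$ we have $\Phi^!N=(\pi_*R\uHom_X(p_*K,N))^G$, where $p\colon Z\to X$
is the projection, and $p_*K$ is perfect because $X$ is smooth.

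\subsection{Restriction to a divisor in the quotient}

\begin{proposition}\label{restriction-prop}
Let $Y_1,\ldots,Y_r$ be smooth varieties finite over $\ov{X}$, and put
$Z_i=Y_i\times_{\ov{X}}X$. Suppose that kernels $K_i\in\DD([Z_i/G])$ define
fully faithful functors $\Phi_i$ and a semiorthogonal decomposition
\[
\DD([X/G])=\lan\DD(Y_1),\ldots,\DD(Y_r)\ran .
\]
Let $T\sub\ov{X}$ be an effective Cartier divisor, with preimages $X'$, $Y_i'$,
$Z_i'$ in $X$, $Y_i$, $Z_i$. Assume that each $Y_i'$ contains no component of
$Y_i$. Then the derived restriction of $K_i$ lies in $\DD([Z_i'/G])$, and these
restrictions define fully faithful functors $\Psi_i$ and a semiorthogonal
decomposition
\[
\DD([X'/G])=\lan\DD(Y_1'),\ldots,\DD(Y_r')\ran .
\]
\end{proposition}

\begin{proof}
We first compare $\Psi_i$ with $\Phi_i$ for one index $i$, which we omit. Use
the notation of \S\ref{FM-sec}, and let a prime denote termwise reduction
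modulo the ideal of $T$. We regard modules over $A'$ and $B'$ also as modules
over $A$ and $B$.

A local equation $t$ of $T$ is a nonzerodivisor on $A$ and on $B$, and hence on
the $B$-flat terms of $K$. If the terms of a complex $M$ have no $t$-torsion,
there is a natural quasi-isomorphism
\begin{equation}\label{cone-eq}
\operatorname{Cone}(t\colon M\to M)\longrightarrow M'.
\end{equation}
Thus $K'$, which represents the derived restriction of $K$, has bounded
coherent cohomology. Its terms are flat over $B'$, so for $F\in\DD(Y')$ we have
\begin{equation}\label{same-functor-eq}
\Psi(F)=F\ot_{B'}K'=F\ot_BK=\Phi(F).
\end{equation}
In particular, $\Psi$ takes $\DD(Y')$ to $\DD([X'/G])$. Formulas
\eqref{adjunction-eq} and \eqref{unit-eq} apply to $A'$, $B'$, $K'$, and define
$\Psi^!$ and its unit.

Given $N\in\DD([X'/G])$, choose an injective resolution $\epsilon\colon N\to I$
over $A'$, and then an injective resolution $\delta\colon I\to J$ over $A$. We
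claim that the $B$-linear map
\begin{equation}\label{same-adjoint-eq}
\Psi^!N=\uHom_{A'}(K',I)=\uHom_A(K,I)\xrightarrow{\ \delta\ }
\uHom_A(K,J)=\Phi^!N
\end{equation}
is a quasi-isomorphism. To check this, restrict to an affine open subset of
$\ov{X}$ on which $T=\{t=0\}$, and take a bounded above resolution $Q\to K$ by
projective $A$-modules. By \eqref{cone-eq}, the map $Q'\to K'$ is again a
quasi-isomorphism. Consider the commutative square of Hom complexes
\[
\begin{CD}
\Hom^\bullet_{A'}(K',I) @>{\delta}>> \Hom^\bullet_A(K,J)\\
@VVV @VVV\\
\Hom^\bullet_{A'}(Q',I) @>{\delta}>> \Hom^\bullet_A(Q,J).
\end{CD}
\]
The vertical arrows are quasi-isomorphisms because $I$ and $J$ are bounded
below complexes of injectives over $A'$ and $A$. The bottom arrow is
$\Hom^\bullet_A(Q,\delta)$, which is a quasi-isomorphism because $Q$ is a
bounded above complex of projectives. This proves the claim. It follows that
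$\Psi^!$ takes $\DD([X'/G])$ to $\DD(Y')$, so it is right adjoint to $\Psi$ on
these categories.

Now we check the conditions of Lemma \ref{criterion-lem} for the $\Psi_i$,
knowing them for the $\Phi_i$. Each condition concerns cohomology sheaves,
which do not change when we pass from $A'$, $B'$ to $A$, $B$.

(a) Take $N=\Psi F$. The unit of $\Psi$ followed by \eqref{same-adjoint-eq} is
the map $s\mapsto(k\mapsto\delta\epsilon(s\ot k))$. Since $\delta\epsilon$ is
an injective resolution of $\Phi F$, this is the unit \eqref{unit-eq} of
$\Phi$, which is a quasi-isomorphism. Hence so is the unit of $\Psi$.

(b) For $j>i$, \eqref{same-functor-eq} and \eqref{same-adjoint-eq} give
$\Psi_j^!\Psi_iF\simeq\Phi_j^!\Phi_iF=0$.

(c) If $\Psi_i^!N=0$ for all $i$, then $\Phi_i^!N=0$ for all $i$ by
\eqref{same-adjoint-eq}, so $N=0$.
\end{proof}

\section{Invariant divisors and proof of Theorem \ref{main-thm}}
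\label{divisor-sec}

\subsection{Equations of smooth invariant divisors}

\begin{proposition}\label{geometry-prop}
Assume that $X$ and all $\ov{X}_\la$ are smooth. Let $H\sub X$ be a smooth
$G$-invariant divisor with $H\cap X^{fr}$ dense in $H$, and give $T=\pi(H)$ the
reduced structure.
\begin{itemize}
\item[(i)] $T$ is a Cartier divisor in $\ov{X}$, and $\pi^{-1}(T)=H$.
\item[(ii)] For each $\la$, the preimage of $T$ in $\ov{X}_\la$ is a smooth
divisor, and it equals $\ov{H}_\la:=H_\la/C(\la)$. In particular, $T=H/G$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The subvariety $T$ has pure codimension one in the smooth variety
$\ov{X}$, so it is Cartier. As the fibers of $\pi$ are orbits, the divisor
$\pi^{-1}(T)$ has support $H$. It is reduced on $X^{fr}$, where $\pi$ is
\'etale, and $X^{fr}$ meets every component of $H$. So all its multiplicities
are equal to one.

(ii) We may work over an affine open subset of $\ov{X}$ on which $T=\{t=0\}$.
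By (i), $t$ is a $G$-invariant equation of $H$. Let $y\in\ov{X}_\la$ be a zero
of $t$, and let $x\in X_\la$ lie over $y$. Then $x\in H$. Since $H$ is smooth,
there is a tangent vector $v$ to $X$ at $x$ with $dt(v)=1$. If $m$ is the order
of $\la$, the average
\[
w=\frac1m\sum_{k=0}^{m-1}\la^kv
\]
is fixed by $\la$, so it is tangent to $X_\la$. Moreover $dt(w)=1$, since $t$
is invariant. By the chain rule, $dt$ also takes the value $1$ on the image of
$w$ in the tangent space to $\ov{X}_\la$ at $y$. Thus $t$ cuts out a smooth
divisor in $\ov{X}_\la$.

It remains to identify this divisor. We have $H_\la=H\cap X_\la$, so
$\OO(H_\la)=R/tR$ with $R=\OO(X_\la)$. Taking $C(\la)$-invariants is exact, and
therefore
\[
\OO(\ov{H}_\la)=(R/tR)^{C(\la)}=R^{C(\la)}/tR^{C(\la)}
=\OO(\ov{X}_\la)/(t).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main-thm}}

By Proposition \ref{geometry-prop}, every $\ov{H}_\la$ is smooth, and
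Proposition \ref{restriction-prop} applies to $T=\pi(H)$,
$Y_i=\ov{X}_{\la_i}$ and $K_i=K_{\la_i}$. The preimages of $T=H/G$ are
\[
X'=H,\qquad Y_i'=\ov{H}_{\la_i},\qquad
Z_i'=Y_i'\times_TX'=\ov{H}_{\la_i}\times_{H/G}H .
\]
So the restricted kernels live on the schemes prescribed by Definition
\ref{msod-def} for $(H,G)$, and they give fully faithful functors and a
semiorthogonal decomposition
$\DD([H/G])=\lan\DD(\ov{H}_{\la_1}),\ldots,\DD(\ov{H}_{\la_r})\ran$. \qed

\section{Application to $S_n$-invariant hypersurfaces}\label{Sn-sec}

\subsection{The decomposition of $\DD([\mathbb{A}^n/S_n])$}

As in \cite{LP}, the starting point is \cite[Theorem B]{PV}, applied to the
affine line. It states that $(V,S_n)$ satisfies (MSOD) for every total order
refining the dominance order, with $K_\la$ the structure sheaf of the reduced
subscheme of $\ov{Z}_\la$. These kernels are equivariant for the scaling action
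of $\G_m$.

\subsection{Proof of Theorem \ref{Sn-thm}}

Put $e=(1,\ldots,1)$. The partial derivatives of $f$ at $e$ are equal by
symmetry, and their sum is $\deg(f)f(e)$ by Euler's formula. So if $f(e)=0$,
then $X_f$ is singular.

Assume $f(e)\neq0$. Each $V_\la$ is a linear subspace containing $e$, so
$\ov{f}_\la$ is a nonzero function on the irreducible variety $\ov{V}_\la$.
Hence Proposition \ref{restriction-prop} applies to $T=\{f=0\}\sub V/S_n$. It
gives adjoint pairs
\[
\Psi_\la=-\ot_{B'_\la}K'_\la,\qquad \Psi_\la^!=R\Hom_{A'}(K'_\la,-)
\]
satisfying (a)--(c) of Lemma \ref{criterion-lem}, where
$A'=(\OO(V)/(f))\rtimes S_n$ and $B'_\la=\OO(\ov{V}_\la)/(\ov{f}_\la)$.

These algebras are graded, and the complexes $K'_\la$ can be chosen graded.
The same formulas then define adjoint pairs on the bounded derived categories
of finitely generated graded modules. Forgetting the grading recovers the
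previous pairs and their units, because one resolution of $K'_\la$ by finitely
generated graded projective $A'$-modules computes both the graded and the
ungraded $R\Hom$. So (a)--(c) hold in the graded categories too.

Finally, take the Verdier quotients by the complexes whose cohomology is
supported at the origin. For a Serre subcategory $\mathcal{S}$ of an abelian
category $\mathcal{C}$, one has
$D^b(\mathcal{C})/D^b_{\mathcal{S}}(\mathcal{C})\simeq
D^b(\mathcal{C}/\mathcal{S})$ \cite[Theorem 3.2]{Mi}. Our quotients are
therefore $\DD([X_f/S_n])$ and $\DD(X_{\ov{f}_\la})$. The functors $\Psi_\la$
and $\Psi_\la^!$ commute with localization on $V/S_n$, and the origin is the
only point of $V$ or $\ov{V}_\la$ over $0\in V/S_n$. Hence both functors
preserve complexes supported at the origin, and they descend to the quotients
together with the unit and counit. Conditions (a) and (b) persist. The images
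still generate, since the quotient functor is exact and essentially
surjective. \qed

\end{document}
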